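# $1/N$ corrections to $\langle TJJ\rangle$ and $\langle TTT\rangle$ in the critical $O(N)$ vector and Gross–Neveu–Yukawa models in general dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $1/N$ corrections to $\langle TJJ\rangle$ and $\langle TTT\rangle$ in the critical $O(N)$ vector and Gross–Neveu–Yukawa (GNY) models for arbitrary dimension $d$. The three conformal collider parameters $a_2$, $t_2$ and $t_4$ are obtained in closed form, in terms of digamma and trigamma functions. They were previously known only at $d=3$, where $t_2$ drops out. Our formulas reproduce the three-dimensional values exactly and pass independent tests at $d=2,4,6$. They also determine the three-point data of the five-dimensional $O(N)$ model, and those of the Wilson–Fisher fixed point at order $\varepsilon^2$ for every $N$.

## 1 Introduction and summary of results

Conformal symmetry allows two parity-even structures in $\langle TJJ\rangle$ and, for $d>3$, three in $\langle TTT\rangle$ [3]. Once $C_J$ and $C_T$ are known, the remaining data are the parameters of the energy flux in states created by $J$ and $T$ [4,5]:

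$$\langle\mathcal E(n)\rangle_J\propto1+a_2\Big(\frac{|e\cdot n|^2}{|e|^2}-\frac1{d-1}\Big),\qquad
\langle\mathcal E(n)\rangle_T\propto1+t_2\Big(\frac{|en|^2}{|e|^2}-\frac1{d-1}\Big)+t_4\Big(\frac{|nen|^2}{|e|^2}-\frac2{d^2-1}\Big).$$

Here $e$ is the vector or tensor polarization. A free scalar has $(a_2,t_2,t_4)=(d-1,\,0,\,\frac{d^2-1}2)$, and a free fermion has $(-\frac{d-1}{d-2},\,d+1,\,-d-1)$.

In the critical $O(N)$ and GNY models, $C_J$ and $C_T$ are known at order $1/N$ for every $d$ [6,7]. Guo and Li [1] recently found the corrections to the three-point data in $d=3$, and Guo, Li and Ren [2] treated three-dimensional Abelian gauge theories. The $t_2$ structure vanishes identically in $d=3$, so those calculations do not determine it. Nor can they be compared with the weakly coupled fixed points near even dimensions.

We remove the restriction to $d=3$. As in ref. [1], we use the subgraph expansion [8] with a soft stress tensor. We read its coefficient as a forward amplitude, in the spirit of ref. [9]. For the currents we borrow from ref. [2] the idea of choosing a polarization whose leading contribution vanishes. The main difficulty is the diagram with three matter loops, which we evaluate through a first-order difference equation in the dimension of the auxiliary field.

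### 1.1 Summary of results

Let $\mu=d/2$, and let $\eta/2$ be the anomalous dimension of the fundamental field. To leading order [7],

$$\eta_{\rm GNY}=\frac{2\,\Gamma(d-1)}{N\,\Gamma(2-\mu)\Gamma(\mu-1)^2\Gamma(\mu+1)},\qquad \eta_{O(N)}=\frac{4-d}{d-2}\,\eta_{\rm GNY}.$$

In the GNY model $N$ is the number of Dirac fermions times ${\rm tr}\,\mathbf 1$, which agrees with ref. [1] at $d=3$. Set $\nu=\mu-2$ for the $O(N)$ model and $\nu=\mu-1$ for the GNY model. Define

$$\begin{aligned}
&\Theta=\psi'(1)-\psi'(\mu),\qquad \Psi=\psi(d)+\psi(1-\mu)-\psi(\mu)-\psi(1),\qquad \xi=\frac{3(d+2)(d^2\Theta+4)}{8d(d+1)},\\
&\Lambda=\psi(\mu+\nu+1)+\psi(1-\nu)-\psi(\mu-\nu+1)-\psi(1+\nu),\qquad \Pi=(d-2)(d-4)(d+3),\\
&\rho_{\rm GNY}=\frac{d(d+2)}{16(d+1)}\Big[\psi'(1-\mu)-\psi'(d)-\Psi^2+2\Psi-7\Theta-\frac{24}{d^2}\Big],\\
&\rho_{O(N)}=\rho_{\rm GNY}+\frac{d(d+2)}{16(d-1)}\Big(\Psi-\frac d{d-1}\Big).
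\end{aligned}\tag{1.1}$$

Up to terms of order $N^{-2}$, the current parameters are

$$\begin{aligned}
a_2\big|_{O(N)}&=(d-1)\Big[1-\eta\,\frac{3d^2\Theta-2(d-1)(d+4)}{d(d+1)(d-4)}\Big],\\
a_2\big|_{\rm GNY}&=-\frac{d-1}{d-2}\Big[1-\eta\,(d-1)\frac{4(d^2+2d-2)-3d^2\Theta}{2d(d+1)(d-2)}\Big].
\end{aligned}\tag{1.2}$$

To the same accuracy, the stress-tensor parameters are

$$\begin{aligned}
t_2&=t_2^{\rm free}+\frac{8(d+1)\,\eta}{d(d+2)\,\Pi}\,\big[2(d+1)\,\mathsf a-d\,\mathsf b\big],\\
t_4&=t_4^{\rm free}+\frac{4(d+1)^2\,\eta}{d(d+2)\,\Pi}\,\big[d\,\mathsf b-(d+3)\,\mathsf a\big].
\end{aligned}\tag{1.3}$$

For the $O(N)$ model,

$$\begin{aligned}
\mathsf a&=-\frac{4d(d^2+7d-12)}{d-4}\rho-\frac{3d(d^2+2d-4)}2\Lambda+3d(d-2)\xi-\frac{3d^3+4d^2-16d+24}4,\\
\mathsf b&=\frac{16(3d^2-11d+12)}{d-4}\rho+(d^3+d^2-8d+12)\Lambda-6(d-2)(d-3)\xi+\frac{d^4+3d^3-14d^2+4d-24}{2d}.
\end{aligned}\tag{1.4}$$

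For the GNY model,

$$\begin{aligned}
\mathsf a&=-\frac{4d(d-1)(d+6)}{d-2}\rho-\frac{3d(d^2+2d-4)}2\Lambda+\frac{3d(d-4)}2\xi+\frac{7d^3+9d^2-46d+24}{4(d-1)},\\
\mathsf b&=\frac{16(d-1)(2d-3)}{d-2}\rho+\frac{3d^3+7d^2-22d+24}4\Lambda-\frac{9(d-1)(d-4)}2\xi-\frac{d^3+15d^2-10d+24}{4d}.
\end{aligned}\tag{1.5}$$

The $O(N)$ formulas apply for $2<d<6$ and the GNY formulas for $2<d<4$. Both continue meromorphically in $d$.

In the five-dimensional $O(N)$ model, understood as a $1/N$ series [10], they give

$$\begin{aligned}
a_2&=4-\frac{128}{675N}\Big(\frac{784}{\pi^2}-75\Big)\approx4-\frac{0.841}N,\\
t_2&=\frac{128}{189N}\Big(\frac{50516}{\pi^2}-5117\Big)\approx\frac{0.908}N,\\
t_4&=12-\frac{32}{1575N}\Big(\frac{3679232}{\pi^2}-372575\Big)\approx12-\frac{4.249}N .
\end{aligned}\tag{1.6}$$

At the Wilson–Fisher point in $d=4-\varepsilon$, for every $N$ and up to $O(\varepsilon^3)$, we find

$$a_2=d-1-\frac{3(24\zeta_3-23)}{10}\eta,\qquad t_2=\frac{432\zeta_3-509}7\eta,\qquad t_4=\frac{d^2-1}2-\frac{5(324\zeta_3-373)}{14}\eta,\tag{1.7}$$

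where $\eta=\frac{(N+2)\varepsilon^2}{2(N+8)^2}$. The stress-tensor formulas include the Ising case $N=1$.

Both sets of values obey the collider bounds. The two stress-tensor fluxes that vanish for a free scalar become $0.127/N$ and $0.581/N$ in (1.6), and $0.294\,\eta$ and $1.029\,\eta$ in (1.7).

### 1.2 Comparison with known results

None of the following was used as input.

**Three dimensions.** Here $\eta=\frac8{3\pi^2N}$, $\Theta=4-\frac{\pi^2}3$ and $\rho=\frac5{32}(4\pi^2-37)$ in both models. Also $\Lambda=\frac32$ for $O(N)$ and $-\frac32$ for GNY. With $\gamma=-a_2/24$, we get

$$\begin{aligned}
\gamma_{O(N)}&=-\frac1{12}+\frac1{6N}\Big(1-\frac{80}{9\pi^2}\Big),& t_{4,O(N)}&=4-\frac8N\Big(\frac{20320}{9\pi^2}-\frac{686}3\Big),\\
\gamma_{\rm GNY}&=\frac1{12}-\frac1{6N}\Big(1-\frac{56}{9\pi^2}\Big),& t_{4,\rm GNY}&=-4+\frac8N\Big(\frac{20344}{9\pi^2}-\frac{686}3\Big).
\end{aligned}$$

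These are exactly the results of ref. [1].

**Four dimensions, $O(N)$.** In $d=4$ one has $1-a/c=t_2/6+4t_4/45$. The $\zeta_3$ terms of (1.7) cancel in this combination, and $a/c$ shifts by $5\eta/18$. This agrees with the facts that $a$ has no two-vertex correction while $c$ is multiplied by $1-5\eta/6$ [6,11].

**Four dimensions, GNY.** Near $d=4$, $\rho\simeq-\frac1{d-4}-\frac13$ and $\Lambda\simeq\frac2{d-4}-\frac16$. Hence $\mathsf a\to0$ and $\mathsf b\to-7$. Equation (1.3) then describes exactly one additional free scalar, which carries the fraction $2/(3N)$ of $C_T$.

**Six dimensions.** Here $\eta$ has a zero, while $\rho$ and $\Lambda$ have poles. The ratio of their residues is $-\frac12$ for $O(N)$ and $-\frac{11}{10}$ for GNY. The poles cancel in all four expressions (1.4)–(1.5), so $t_2$ and $t_4$ are uncorrected.

For $O(N)$ this is expected, because $\sigma$ becomes an ordinary free scalar. For GNY it becomes a four-derivative scalar [7]. Its anomaly coefficients $7!\,(c_1,c_2,c_3)=(\frac{224}3,8,-10)$ [12] are indeed proportional to the fermionic ones, $(-\frac{896}3,-32,40)$ [13].

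**Two dimensions.** As $d\to2$, both $\mathsf a$ and $\mathsf b$ vanish in both models. So do the corrections in (1.3), as required when the theories become free.

Section 2 sets up the calculation. Sections 3 and 4 treat $\langle TJJ\rangle$ and $\langle TTT\rangle$, and the appendices evaluate the integrals.

## 2 Background fields and contact terms

### 2.1 Effective metric and collider parameters

We turn on one of two sources:

- a metric $g=e^h$, with $h=\sqrt2\,H\cos(q\cdot x)$ and $H$ symmetric, traceless and transverse to $q$;
- a gauge field $\sqrt2\,e\cos(q\cdot x)$, with $e\cdot q=0$, under which every complex fundamental field has unit charge.

At second order in the source, the zero-momentum stress-tensor term of the OPE adds $\frac12\int\delta g^{ab}T_{ab}$ to the action. Soft fields therefore see a shifted inverse metric. Contracting with a null vector $p$ removes its trace, and for the two sources we write

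$$p\,\delta g\,p=A\,{\rm tr}H^2\,(p\cdot\hat q)^2+B\,pH^2p,\qquad q^2\,p\,\delta g\,p=A_J\,e^2(p\cdot\hat q)^2+B_J\,(e\cdot p)^2.\tag{2.1}$$

The Ward identities fix the contact terms, so these coefficients are linear in $\langle TTT\rangle/C_T$ and $\langle TJJ\rangle/C_T$. In particular $A$ and $B$ are affine functions of $t_2$ and $t_4$, and three examples determine them.

For a free scalar, only the term $\frac12h^2$ in the inverse metric contributes at order $p^2$, so $(A,B)=(0,\frac12)$. For a free fermion the spin connection drops out of the action. The term $\frac18h^2$ in the inverse vielbein then gives $(0,\frac14)$.

The third example is Einstein gravity, which has $t_2=t_4=0$ [4,5]. Take a state that is isotropic in the directions on which $H$ acts. The bulk metric is $z^{-2}[dz^2+(\delta+z^d\tau)_{ab}dx^adx^b]$, with $\langle T\rangle=d\,\tau/16\pi G$. The field $h$ is a massless bulk scalar, with action $\int\sqrt g\,{\rm tr}(\partial h)^2/64\pi G$ and profile $\mathsf h(|q|z)$, where

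$$\mathsf h(z)=\frac2{\Gamma(\mu)}\Big(\frac z2\Big)^\mu K_\mu(z),\qquad\int_0^\infty z\,\mathsf h^2\,dz=\frac{d^2}{2(d+1)}.$$

The term linear in $\tau$ is $-{\rm tr}H^2\,(\hat q\tau\hat q)\int z\mathsf h^2dz/64\pi G$. This gives $(A,B)=(-\frac d{4(d+1)},0)$. Therefore

$$A=-\frac d{4(d+1)}\Big(1-\frac{t_2}{d-1}-\frac{2t_4}{d^2-1}\Big),\qquad B=\frac{(d+3)t_2+4t_4}{4(d^2-1)}.\tag{2.2}$$

As a check, $2[B-(d-1)A]$ equals the coefficient of the pressure in the shear sum rule of ref. [14], namely $\frac{d(d-1)}{2(d+1)}+\frac{(3-d)t_2}{2(d-1)}+\frac{(2+3d-d^2)t_4}{(d-1)(d+1)^2}$.

For currents, the tree graphs give $(A_J,B_J)=(0,-4)$ for scalars and $(-4,-4)$ for fermions. The corresponding ratios $C_J/C_T$ are $\frac{d-1}{d(d-2)}$ and $\frac2d$. By linearity, the first corrections are

$$\delta a_2\big|_{O(N)}=\frac{d-1}2A_J,\qquad\delta a_2\big|_{\rm GNY}=\frac{(d-1)^3}{8(d-2)^2}(A_J-B_J).\tag{2.3}$$

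### 2.2 The self-energy

For generic $d$, the only singlet spin-two operator of dimension $d$ is $T$. In the subgraph expansion its coefficient is therefore the Taylor coefficient of the inverse matter propagator at small momentum $p$. We need order $p^2$ for scalars and order $p$ for fermions.

Three simplifications apply.

- The constant $h^2$ terms in the kinetic operators shift the metric by exactly the free values above. We drop them, so the kinetic operators become linear in $h$.
- By transversality, a metric vertex on a soft leg is $O(p^2)$ for scalars and $O(p)$ for fermions. Reducible graphs then enter only at higher spin.
- Since $\langle T\sigma\rangle=\langle J\sigma\rangle=0$, the $\sigma$ saddle moves only at second order. This is a scalar potential and does not affect spin two.

What remains is the $1/N$ self-energy $\Sigma$. In position space it is the product of the matter propagator, $G$ or $S$, and the auxiliary propagator $D\propto Q^{-1}$. Here $Q$ is the matter bubble.

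Subscripts will denote the order in the source, and second-order terms are averaged over the midpoint. Let $x$ be the separation, $r=|x|$, and $\theta$ the angle between $x$ and $q$. We write

$$y=r\cos\theta,\quad s=\sin\theta,\quad\vartheta=r\partial_r,\quad h_1=\hat xH\hat x,\quad h_2=\hat xH^2\hat x,\quad k_1=|k|,\quad k_2=|k+q|.$$

We set $|q|=2$ in position space and $|q|=1$ in momentum space. With $\langle\cdot\rangle$ the angular average and $\delta\to0$ a regulator, define

$$\mathcal X[f]=\int\frac{dr}r\,r^{2\delta}\langle(p\cdot\hat x)^2f\rangle,\qquad\mathcal P[f]=\int\frac{dk}k\,k^{-2\delta}\langle(p\cdot\hat k)^2f\rangle .$$

The logarithmic divergence of the flat self-energy is fixed by $\eta$, which normalizes $\Sigma$. Expanding $e^{-ip\cdot x}$ gives, for scalars and fermions respectively,

$$p\,\delta g\,p=d\,\eta\,\mathcal X[\Sigma_2/\Sigma],\qquad p\,\delta g\,p=2d\,\eta\int\frac{dr}r\,r^{2\delta}\langle(p\cdot\hat x)(p\cdot\mathsf\Sigma_2)\rangle.\tag{2.4}$$

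The symbols $\mathsf\Sigma$ and $\mathsf S$ denote the fermionic kernels, normalized to $\gamma\cdot\hat x$ in flat space. A dot product selects their vector part.

For the free scalar, Feynman parameters give $G_1/G=-(\mu-1)h_1\varphi$, with

$$\varphi=\int_0^1d\alpha\;e^{i(2\alpha-1)y}\,\mathsf h\big(2r\sqrt{\alpha(1-\alpha)}\big).\tag{2.5}$$

We suppress the cosine of the midpoint. The Ward identity makes $\langle T\mathcal O\mathcal O\rangle/\langle\mathcal O\mathcal O\rangle$ proportional to $\Delta$ [3]. Every conformal kernel $r^{-2\Delta}$, including $Q$ and $D$, thus has relative first-order variation $-\Delta h_1\varphi$.

For the relative second-order variation of a kernel $r^{-2(\mu+\nu)}$, Fourier transformation of the weight gives

$$\mathcal X=\frac{\mu+\nu}\nu(1+2\delta\ell_\nu)\,\mathcal P,\qquad\ell_\nu=\tfrac12[\psi(\mu+\nu+1)+\psi(1-\nu)].\tag{2.6}$$

We abbreviate $L=\frac1{2\delta}+\ell_{-1}$ and note that $\Lambda=2(\ell_\nu-\ell_{-\nu})$.

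In momentum space $D_2/D=-Q_2/Q+\mathcal R$, where $\mathcal R=Q_1(k,k+q)^2/Q(k)Q(k+q)$ is the three-matter-loop term. With $\Delta_\sigma=\mu-\nu$, it follows that

$$\mathcal X[D_2/D]=\frac{\Delta_\sigma}{d-\Delta_\sigma}(1-\delta\Lambda)\,\mathcal X[Q_2/Q]-\frac{\Delta_\sigma}\nu(1+2\delta\ell_{-\nu})\,\mathcal P[\mathcal R].\tag{2.7}$$

For fermions we need two projections of the second-order propagator:

$$\mathcal X_1=\int\frac{dr}rr^{2\delta}\langle(p\cdot\hat x)(p\cdot\mathsf S_2)\rangle,\qquad\mathcal X_2=\mathcal X[\hat x\cdot\mathsf S_2].$$

Write $S_2(k)=-i\gamma\cdot\varsigma/k_1$, and define $\mathcal P_{1,2}$ in the same way from $\varsigma$. Transforming the harmonics of degree one and three separately gives

$$\mathcal X_1=(1+2\delta\ell_{-1}-\delta)\mathcal P_1,\qquad\mathcal X_2=\frac{2\mathcal X_1}{d+2}-\mu\Big(1+2\delta\ell_{-1}+\frac\delta\mu\Big)\Big(\mathcal P_2-\frac{2\mathcal P_1}{d+2}\Big).\tag{2.8}$$

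### 2.3 Angular averages and contact terms

For a function $f(r,\theta)$, let $f_n=\int\frac{dr}rr^{2\delta}\langle f\rangle_{d+2n}$, where $\langle\cdot\rangle_D$ uses the normalized weight $\sin^{D-2}\theta$. We record a metric contribution by its two coefficients in (2.1), in units of $1/[d(d+2)]$. Averaging over the directions transverse to $q$ gives

$$\begin{aligned}
\mathcal X[h_1^2f]&\to2\Big(f_2-f_3,\ \frac{4f_3}{d+4}\Big),\qquad\mathcal X[h_2f]\to\big((d+2)(f_1-f_2),\ 2f_2\big),\\
\mathcal X[h_1^2f/s^2]&\to\Big(\frac{2(d+2)}{d+1}f_1-\frac{2(d+4)}{d+3}f_2,\ \frac{8f_2}{d+3}\Big),\qquad(p\cdot\hat x)(pH\hat x)h_1f\to(0,\ 2f_2).
\end{aligned}\tag{2.9}$$

The same rules hold in momentum space.

Diffeomorphism invariance requires the short-distance cutoff in (2.4) to be placed on the geodesic distance. Equation (2.4) as written corresponds to a cutoff on $r$. The spin-two integral is logarithmic, so the difference can be computed at constant $h$.

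For scalars it is $\frac12\langle(p\cdot\hat x)^2m^{-\mu-1}\log m\rangle$, with $m=\hat x(1-h)^{-1}\hat x$. For fermions it is $\frac12\langle(p\cdot\hat x)(pE\hat x)m^{-\mu-1}\log m\rangle$, with $E=(1-h/2)^{-1}$ and $m=|E\hat x|^2$. The second-order parts are

$$\mathcal C_{O(N)}=\Big(0,-\frac{d+2}{d+4}\Big),\qquad\mathcal C_{\rm GNY}=\Big(0,\ \frac2{d+4}-\frac34\Big).\tag{2.10}$$

The current problem is ultraviolet finite and needs no such term.

## 3 $\langle TJJ\rangle$ in the $O(N)$ vector and GNY models

Charge conjugation gives $Q_1=D_1=\mathcal R=0$. A tilde will mean the replacement $d\to d-2$. Restoring the factor $q^2$ in (2.1) multiplies position-space results by four.

### 3.1 The critical $O(N)$ vector model

Choose $e\cdot p=0$. This isolates $A_J$ and removes all insertions on the external legs. Feynman parameters give $G_1/G=i(e\cdot x)\tilde\varphi$, so

$$Q_2/Q=2G_2/G+(e\cdot x)^2\tilde\varphi^2,\qquad
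A_J=d\,\eta\Big\{\frac{\mu+1}{\mu-1}\mathcal X[G_2/G]+\frac1{\mu-1}\mathcal X[(e\cdot x)^2\tilde\varphi^2]\Big\}.\tag{3.1}$$

A term $(e\cdot\hat x)^2f$ contributes $(f_1-f_2)/d$. In momentum space $G_2/G=4(e\cdot k)^2/k_1^2k_2^2$, up to an isotropic term. The one-loop integral and (2.6) give

$$\mathcal X[G_2/G]=-\frac{4(d-2)}{d^2(d+2)}.$$

The second integral follows from (A.7):

$$\mathcal X[(e\cdot x)^2\tilde\varphi^2]=\frac4d\big[\tilde Z_2(2)-\tilde Z_3(2)\big]=\frac{(d-2)[4(d^2-4)-3d^2\Theta]}{d^2(d+1)(d-4)}.$$

Substitution into (3.1) and (2.3) gives the first line of (1.2).

### 3.2 The GNY model

Choose the polarization $p$ itself, normalized by $p\cdot\hat q=1$. It is gauge equivalent to $e=p-\hat q$, and (2.1) becomes $B_J-A_J$. The tree vertex annihilates the external spinor, so reducible graphs vanish at order $1/N$.

The second-order propagator has $\varsigma=2\,p\cdot(k+q)\,[2(p\cdot\hat k)\hat k-p]/k_1k_2^2$. The one-loop integrals and (2.8) give

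$$\mathcal P_1=2\mathcal P_2=-\frac{32}{d^2(d+2)},\qquad\mathcal X_1=2\mathcal P_2,\qquad\mathcal X_2=(2-\mu)\mathcal P_2 .$$

Reducing the three gamma matrices in the first-order propagator and using (A.2), we find

$$\mathsf S_1=i\sin y\;\gamma\cdot\hat x+\frac{ir}{d-2}\Big[\gamma\cdot e\,\vartheta\tilde\varphi-(e\cdot\hat x)\,\gamma\cdot\big(r\partial-(d-2)\hat x\big)\tilde\varphi-\frac{ir}2\tilde\varphi\,\gamma^{abc}q_ae_b\hat x_c\Big].$$

The first term is the gauge transformation. We square this and eliminate $\partial_\theta\tilde\varphi$ with (A.1). With $w=(e\cdot\hat x)^2/s^2$, the result is

$$Q_2/Q=2\hat x\cdot\mathsf S_2+2(e\cdot x)\tilde\varphi\sin y+\sin^2y+\frac{e^2-w}{d-2}\,\mathcal U+w\,\mathcal V,\tag{3.2}$$

$$\mathcal U=\frac{r^2}{d-2}\big[(\vartheta\tilde\varphi)^2+r^2s^2\tilde\varphi^2\big],\qquad\mathcal V=r^2\tilde\varphi^2-2y\tilde\varphi\sin y+\sin^2y .$$

The angular rules are $e^2f\to f_1-f_0$ and $wf\to-\frac{f_0}{d-1}+\frac{(d+4)f_1}{d(d+1)}$. With $L'=L-\frac12$ and $\tilde\xi=\frac{3d(d-2)}{8(d-1)}\Theta$, appendix A gives

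$$\mathcal U_0+\mathcal V_0=(d-1)\Big(\frac{\tilde\xi}d-\frac{L'}2\Big),\quad\mathcal U_1=\frac{\tilde\xi}{d-2}-\frac{d-2}2\Big(L'-\frac1d\Big),\quad\mathcal V_1=\tilde\xi-\frac{2d-3}{2d}-\frac{L'}2 .$$

The second and third terms of (3.2) contribute $(8-3d)/2d^2$. The last four terms therefore sum to

$$\mathcal I=-\frac{\mathcal U_0+\mathcal V_0}{d-1}+\frac{(d+2)\mathcal U_1+(d+4)\mathcal V_1}{d(d+1)}+\frac{8-3d}{2d^2}=\frac{3d^2\Theta-4(d^2-4)}{2d^2(d+1)},$$

and the pole cancels. Equations (2.4) and (2.7) now give

$$B_J-A_J=2d\,\eta\Big[\mathcal X_1+\frac{2\mathcal X_2+4\mathcal I}{d-1}\Big]=\frac{4\eta\,[3d^2\Theta-4(d^2+2d-2)]}{d(d^2-1)}.$$

With (2.3), this is the second line of (1.2).

## 4 $\langle TTT\rangle$ in the $O(N)$ vector and GNY models

We write the $1/N$ shifts as

$$(\delta A,\delta B)=\frac{2\eta\,(\mathsf a,\mathsf b)}{(d+2)\,\Pi}.$$

Inverting (2.2) then gives (1.3). It remains to calculate $\mathsf a$ and $\mathsf b$.

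Both models involve two nontrivial families of integrals. The first consists of the moments of $\varphi^2$, which are $Z_n=L+z_n$. By appendix A,

$$z_2=z_*-\frac\xi{d-2},\qquad\Pi\,(z_2-z_3)=2d\,\xi-\frac{3d^2(d+2)}{2(d+4)},\qquad z_*=\frac12-\frac1{2d}+\frac1{d+2}+\frac1{d-2}.\tag{4.1}$$

The second comes from $\mathcal R$, which has the tensor form $h_1^2f$. After multiplication by $1+2\delta\ell_{-\nu}$, its moments are $\nu^2(L-\Lambda/4)+R_n$. By appendix B,

$$\begin{aligned}
R_2&=\nu^2z_*-\frac{d\,\nu}8\Lambda-\frac{\mu^2-\nu^2}{d-2}\rho,\\
\Pi\,(R_2-R_3)&=d\,(d^2+3d-4+2\mu^2-2\nu^2)\rho+\frac{3d(d^2+2d-4)}4\nu\Lambda-\frac{3d^2(d+2)}{2(d+4)}\nu^2.
\end{aligned}\tag{4.2}$$

We also use the one-loop integrals

$$\int\frac{dk}kk^{-2\delta}\Big\langle\frac{k_1^2}{k_2^2}\Big\rangle_D=\frac1{2\delta}+\frac1{D-2},\qquad\int\frac{dk}kk^{-2\delta}\Big\langle\frac{k\cdot(k+q)}{k_2^2}\Big\rangle_D=\frac1{2\delta}.\tag{4.3}$$

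### 4.1 The critical $O(N)$ vector model

The second-order variations are

$$\Sigma_2/\Sigma=G_2/G+2(\mu-1)h_1^2\varphi^2+D_2/D,\qquad Q_2/Q=2G_2/G+(\mu-1)^2h_1^2\varphi^2 .$$

In momentum space $G_2/G=h_1^2k_1^2/k_2^2$. By (4.3) and (2.6), its moments in $\mathcal X$ are $-(\mu-1)[L+\frac1{d+2n-2}]$.

Every term, including the contact (2.10), now has the first form in (2.9). Using (2.7), the total moments are

$$F_n=-(\mu+1)\Big[L+\frac1{d+2n-2}\Big]+3(\mu-1)(L+z_n)-\frac{\mu-3}2\Lambda-\frac2\nu\Big[\nu^2\Big(L-\frac\Lambda4\Big)+R_n\Big]-\frac{d+2}8 .$$

The coefficient of $L$ vanishes, leaving

$$F_n=-\frac{\mu+1}{d+2n-2}+3(\mu-1)z_n+\frac\Lambda2-\frac{2R_n}\nu-\frac{d+2}8.\tag{4.4}$$

Then $\mathsf a=\Pi(F_2-F_3)$ and $\mathsf b=4\Pi F_3/(d+4)$. Inserting (4.1) and (4.2) gives (1.4).

The same integrals settle the Wilson–Fisher point. At order $\varepsilon^2$ the self-energy is proportional to $G^3$ for every $N$, with a coefficient again fixed by $\eta$. Its metric variation is $3G_2/G+3h_1^2\varphi^2$. This reproduces the $d\to4$ limit of (4.4), because $\Lambda$ and $R_n/\nu$ vanish there. The limit is

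$$F_2=-\frac32,\qquad F_2-F_3=\frac{108\zeta_3-136}{35}.$$

For the current, invariance of the quartic coupling implies that two generators on different lines give $-\frac13$ of two generators on the same line. The variation is thus $3G_2/G+(e\cdot x)^2\tilde\varphi^2$, which is the $d\to4$ limit of (3.1). These limits give (1.7).

### 4.2 The GNY model

We have $\mathsf\Sigma_2=\mathsf S_2-h_1\varphi\,\mathsf S_1+\gamma\cdot\hat x\,D_2/D$.

**Two insertions on the fermion line.** Here $\varsigma=[2(\hat k\cdot m)\hat k-m]/4k_1k_2^2$, with $m=2(kHk)Hk-(kH^2k)(k+q)$. Equations (2.9) and (4.3) give

$$\mathcal P_2=\Big(\frac2{(d+2)(d+4)},\ \frac1{2\delta}\Big[\frac4{d+4}-\frac12\Big]+\frac4{(d+4)^2}\Big),\qquad\mathcal P_1=2\mathcal P_2-\Big(\frac14,\ \frac1{4\delta}+\frac1{2(d+2)}\Big).$$

By (2.8),

$$\begin{aligned}
\mathcal X_1&=\Big(\frac4{(d+2)(d+4)}-\frac14,\ \Big[\frac8{d+4}-\frac32\Big]\Big(L-\frac12\Big)+\frac8{(d+4)^2}-\frac1{2(d+2)}\Big),\\
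\mathcal X_2&=\Big(\frac{4-d}{(d+2)(d+4)}-\frac14,\ \Big[\frac{d-14}4+\frac{16}{d+4}\Big]L+\frac14-\frac{4d}{(d+4)^2}-\frac1{2(d+2)}\Big).
\end{aligned}$$

**One insertion on each line.** The gamma-matrix reduction and (A.2) give

$$\mathsf S_1=\frac12\big[(\varphi-\vartheta\varphi)\,\gamma\cdot H\hat x+h_1\,\gamma\cdot(r\partial-d\,\hat x)\varphi\big]+\frac{ir}4\varphi\,\gamma^{abc}q_a(H\hat x)_b\hat x_c .$$

In the product with $-h_1\varphi$, all derivatives act on $\varphi^2$. After integrating by parts, the integrand of (2.4) becomes

$$\tfrac12\varphi^2\big[(1-\delta)(p\cdot\hat x)(pH\hat x)h_1+(\mu-2+\delta)(p\cdot\hat x)^2h_1^2\big].$$

Its contribution is

$$\mathcal M=\Big((\mu-2)(z_2-z_3),\ Z_2-\frac12+\frac{2(d-4)Z_3+2}{d+4}\Big).$$

**Two insertions on the bubble.** Squaring $\mathsf S_1$ and using (A.1), we obtain

$$Q_2/Q=2\hat x\cdot\mathsf S_2+\frac14\Big(h_2-\frac{h_1^2}{s^2}\Big)U+\frac{h_1^2}{4s^2}V,$$

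$$U=(\varphi-\vartheta\varphi)^2+r^2s^2\varphi^2,\qquad V=(d-1)^2\varphi^2-2d(d-1)\frac{y\sin y}{r^2}\varphi+d^2\frac{\sin^2y}{r^2}.$$

Equation (A.5) gives $U_n=dY_n-(d-1)Z_n+\frac{d+1}2$. The other identities of appendix A then yield

$$\begin{aligned}
U_1&=L+\frac32-\frac1{2d}+\frac{d+1}{d+2}\xi,\qquad U_2=L+\frac d{d+2}+\frac{d+1}2-(d-1)z_2,\\
V_1&=\frac{(d^2-1)(d-2)Z_2+d^2L+1}{d+2}+\frac{d^2}{(d+2)^2},\\
V_2&=(d-1)^2Z_2+\frac d{d+4}\Big[\frac{d+1}2-(d-2)\Big(L+\frac1{d+2}+\frac1{d+4}\Big)\Big].
\end{aligned}$$

By (2.9),

$$\mathcal X[Q_2/Q]=2\mathcal X_2+\frac14\Big(\frac{(d+2)[(d-1)U_1+2V_1]}{d+1}-\frac{(d^2+3d-2)U_2+2(d+4)V_2}{d+3},\ \frac{2(d-1)U_2+8V_2}{d+3}\Big).$$

The coefficient of $L$ in this expression is $\big(0,\frac{(d-1)(5d-12)}{2(d+4)}\big)$.

**The sum.** Adding the three-loop term and the contact gives

$$\frac{(\mathsf a,\mathsf b)}\Pi=\mathcal X_1+\mathcal M+\frac{1-\delta\Lambda}{d-1}\mathcal X[Q_2/Q]-\frac2\nu\Big(R_2-R_3,\ \frac4{d+4}\Big[\nu^2\Big(L-\frac\Lambda4\Big)+R_3\Big]\Big)+\mathcal C_{\rm GNY}.$$

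All poles cancel. Inserting (4.1) and (4.2) gives (1.5).

## 5 Discussion

Together with the known $C_J$ and $C_T$, equations (1.2)–(1.5) determine the parity-even correlators $\langle TJJ\rangle$ and $\langle TTT\rangle$ through first subleading order in any dimension. They connect the three-dimensional numbers of ref. [1] to the perturbative fixed points near $d=2,4,6$. Through (2.2), they also give the $1/N$ correction to the stress-tensor term in the shear sum rule for every $d$.

The difference equation (B.6) holds for any dimension of the auxiliary scalar, so it applies to other double-trace flows. A version for a spin-one auxiliary field would extend the gauge-theory results of ref. [2] away from three dimensions.

## A Position-space integrals

The function $r^{-d}\varphi$ is proportional to the Fourier transform of $1/k_1^2k_2^2$ in $d+4$ dimensions. Multiplying by the difference and by the sum of the two denominators gives

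$$\partial_y(r^{-d}\varphi)=-d\,r^{-d-2}\sin y,\qquad(1-\nabla^2_{d+4})(r^{-d}\varphi)=2d\,r^{-d-2}\cos y.\tag{A.1}$$

The same two equations in $d+2$ dimensions show that

$$\frac{k\cdot(k+q)}{k_1^2k_2^2}\ \longleftrightarrow\ r^{-d}(1+\vartheta)\varphi\qquad\text{in }d+2\text{ dimensions},\tag{A.2}$$

normalized so that $1/k^2\leftrightarrow r^{-d}$. Eliminating the angular derivatives from (A.1) gives an ordinary differential equation at fixed $\theta$:

$$[(\vartheta-d)(\vartheta+1)-r^2s^2]\,\varphi=-d\cos y.\tag{A.3}$$

Put $D=d+2n$. Let $Z_n(j)$, $Y_n(j)$ and $W_n(j)$ be the integrals $\int\frac{dr}rr^j\langle\cdot\rangle_D$ of $\varphi^2$, $\varphi\cos y$ and $\varphi\,y\sin y/r^2$. An omitted argument means $j=2\delta$.

Let $a=d-2n+j$. Integrating $\partial_y[y\,r^a(r^{-d}\varphi)^2]$ in $D$ dimensions gives

$$(1+a)Z_n(j)-a\,\frac{D-1}DZ_{n+1}(j)=2d\,W_n(j).\tag{A.4}$$

Multiplying (A.3) by $\varphi$ and integrating over $r$ gives

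$$\int\frac{dr}rr^j\langle(\vartheta\varphi)^2+r^2s^2\varphi^2\rangle_D=\Big[\frac{j(j+d-1)}2-d\Big]Z_n(j)+d\,Y_n(j).\tag{A.5}$$

Multiplying instead by $\vartheta\varphi$ and combining with (A.5) at $j=2\delta$ gives

$$(d-1)(Z_n-Y_n)=\frac{d^2-d+1}{2d}-W_n(2)-\frac{D-1}DZ_{n+1}(2).\tag{A.6}$$

The linear integrals follow from (2.5) and the standard $J$–$K$ Bessel integral. With $c=\Gamma(j)\Gamma(\mu+j)/\Gamma(\mu)$,

$$Y_n(2j)=\frac c2\int_0^1\frac{d\alpha}{\alpha^{j}}\,{}_2F_1(j,n-j;\mu+n;\alpha),\qquad W_n(2j)=\frac cD\int_0^1\frac{d\alpha}{\alpha^{j-1}}\,{}_2F_1(j,n+1-j;\mu+n+1;\alpha).$$

Termwise integration and Gauss's sum give the values we need:

$$\begin{gathered}
Y_2(2j)=\frac{\mu\,\Gamma(j)\Gamma(\mu+2)}{2(1-j)(\mu+j)\Gamma(\mu+2-j)},\qquad Y_1+W_1(2)=L+\frac12,\qquad Y_1(2+2\delta)=-\mu\Big(L-\frac12+\frac1d\Big),\\
W_2(2)=\frac d{2(d+2)},\qquad(d+4)W_2=L-\frac14+\frac1{d+2}+\frac1{d+4}.
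\end{gathered}$$

We also have $\int\frac{dr}rr^{2j}\langle\sin^2y\rangle_D=-\frac{\Gamma(j)\Gamma(D/2)}{4\Gamma(D/2-j)}$.

One quadratic integral must be supplied. Appendix B.3 shows that $Z_2(2)=\xi$. Then (A.4) gives

$$Z_2(2)=\xi,\qquad\frac{d+3}{d+4}Z_3(2)=\frac1{d-2}\Big[(d-1)\xi-\frac{d^2}{d+2}\Big].\tag{A.7}$$

Equation (A.6) at $n=2$ now gives $z_2$, and (A.4) at $n=2$, $j=2\delta$ gives $z_3$. The results are (4.1).

## B The diagram with three matter loops

### B.1 The vertex

In this appendix $\nu$ is arbitrary. For a kernel $Q\propto k^{2\nu}$, the first-order variation has the triple-$K$ form [15]

$$\frac{Q_1(k,k+q)}{\sqrt{Q(k)Q(k+q)}}=-\frac{kHk}{k_1k_2}v_\nu,\qquad v_\nu=\frac{2\sin\pi\nu}\pi k_1k_2\int_0^\infty dz\,z\,\mathsf h(z)K_\nu(k_1z)K_\nu(k_2z).$$

Thus $\mathcal R=h_1^2\,t^{-2}v_\nu^2$, with $t=k_2/k_1$.

Let $\theta_1,\theta_2,\theta_3$ be the angles opposite $k_1,k_2,|q|$ in the momentum triangle. Such variables were used for the one-loop triangle in ref. [16]. Write $s_i,c_i,x_i$ for their sines, cosines and cotangents, so that $k_i=s_i/s_3$. The derivative $\partial_1$ is taken at fixed $\theta_3$, and $\partial_3$ at fixed $\theta_1$.

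The product $\mathcal J=K_\nu(k_1z)K_\nu(k_2z)$ obeys Lommel's identity,

$$(k_1^2-k_2^2)\,z\mathcal J=\partial_z(k_1\partial_{k_1}-k_2\partial_{k_2})\mathcal J .$$

Combine it with $q^2\mathsf h=z^{d-1}\partial_z(z^{1-d}\partial_z\mathsf h)$ and integrate by parts. For $I=v_\nu/k_1k_2$ this gives

$$\big[q^2(k_1\partial_{k_1}-k_2\partial_{k_2})+(k_1^2-k_2^2)(q\partial_q-d)\big]I=d\,(t^\nu-t^{-\nu}).$$

The right side is the boundary term at $z=0$. Since $I$ is homogeneous of degree $-2$, this is an ordinary differential equation in $\theta_1$. The behavior $v_\nu=O(k_1^{1-|\nu|})$ at small $k_1$ selects the solution

$$v_\nu=\frac{\mu\,\Phi_\nu}{s_3(s_1s_2)^\mu},\qquad\Phi_\nu=\int_0^{\theta_1}(u_\nu-u_{-\nu})\,d\theta_1,\qquad u_\nu=s_1^{\mu-\nu}s_2^{\mu+\nu}.\tag{B.1}$$

It satisfies $\Phi_{-\nu}=-\Phi_\nu$ and

$$s_3\partial_3\Phi_\nu=(\mu-\nu)(c_3\Phi_\nu-\Phi_{\nu+1})+s_3u_\nu .\tag{B.2}$$

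Indeed, both sides of (B.2) vanish at $\theta_1=0$ and have the same $\theta_1$ derivative.

### B.2 A difference equation

Let $n_m=\int_0^\pi\sin^m\theta\,d\theta$, and let $[\![\cdot]\!]=n_{d+2}^{-1}\int d\theta_1d\theta_2$ over all triangle shapes. Put $f=s_1^{-d}k_1^{2-2j}$ and $g=\mu+j-1$. We want

$$\rho_\nu(j)=\int\frac{dk}kk^{-2j}\langle t^{-2}v_\nu^2\rangle_{d+4}=\mu^2[\![(x_1+x_3)f\Phi_\nu^2]\!].$$

The integrations by parts in this subsection are valid for $-1<\nu<0$ and $0<j<1$. The resulting identities extend by analytic continuation.

The one-loop bubble is

$$b_\nu=\int\frac{dk}kk^{-2j}\langle t^{2\nu}\rangle_{d+4}=\frac{\Gamma(j)\Gamma(\mu+2)\Gamma(\mu+2+\nu)\Gamma(-\nu-j)}{2\,\Gamma(\mu+2-j)\Gamma(\mu+2+\nu+j)\Gamma(-\nu)}.$$

We set $\beta_\nu=\nu(\mu+\nu+j)\,b_{\nu-1}$.

The integral $[\![fu_{\nu+2}\Phi_\nu]\!]$ is a power moment of $Q_1$. Parseval's theorem in $d+4$ dimensions turns it into $Y_2(2j)$:

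$$[\![fu_{\nu+2}\Phi_\nu]\!]=\frac\nu\mu\,\frac{\Gamma(\mu+\nu+1)\Gamma(1-\nu-j)}{\Gamma(\mu+\nu+1+j)\Gamma(1-\nu)}\,Y_2(2j)=\frac{\nu\,b_{\nu-1}}{(1-j)(\mu+j)}.\tag{B.3}$$

Define $P_\nu=[\![x_3f\Phi_\nu^2]\!]$ and $M_\nu=[\![fu_\nu\Phi_\nu]\!]$. Since $\partial_1f=-2g\,x_1f$,

$$\rho_\nu/\mu^2=P_\nu+(M_\nu+M_{-\nu})/g .$$

First multiply (B.2) by $f\Phi_\nu/s_3$ and integrate. This gives

$$[\![f\Phi_\nu\Phi_{\nu+1}/s_3]\!]=\frac{(g-\nu)P_\nu+M_\nu}{\mu-\nu}.\tag{B.4}$$

The left side is invariant under $\nu\to-\nu-1$.

Next multiply (B.2) by $fu_{\nu+1}$, and separately integrate $\partial_1(s_3fu_{\nu+1}\Phi_\nu)$. With $C=[\![c_3fu_{\nu+1}\Phi_\nu]\!]$, the two results are

$$\begin{aligned}
(\mu-\nu)M_{\nu+1}&=2(g+1)C-(\mu+\nu+1)M_\nu+b_{\nu-1},\\
2(g+\nu+1)C&=(\mu+\nu+1)M_\nu+(\mu+\nu+2j-1)[\![fu_{\nu+2}\Phi_\nu]\!]-b_{\nu-1}+b_{-1}.
\end{aligned}$$

Eliminating $C$ and using (B.3), we get

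$$\nu(\mu+\nu+1)M_\nu+(\mu-\nu)(g+\nu+1)M_{\nu+1}=(g+1)b_{-1}+\frac{\beta_\nu}{1-j}.\tag{B.5}$$

Now equate (B.4) to its image under $\nu\to-\nu-1$, and express $P$ through $\rho$. The $M$ integrals occur only in the combination (B.5) and its image. Hence

$$(g-\nu)(\mu+\nu+1)\rho_\nu-(g+\nu+1)(\mu-\nu)\rho_{\nu+1}=\frac{\mu^2(\beta_\nu-\beta_{-\nu-1})}{g\,(j-1)}.\tag{B.6}$$

### B.3 The initial value

At $\nu=\mu$ the vertex is symmetric in the three angles:

$$\Phi_\mu=n_d-\sum_i\int_0^{\theta_i}\sin^d\theta\,d\theta .$$

It vanishes on the boundary of the integration region.

Let $m=\prod_is_i^{2\alpha_i}$ and $\sigma=\alpha_1+\alpha_2+\alpha_3$. The one-loop bubble formula, written in angles, reads

$$\int x_im\,d\theta_1d\theta_2=\frac{n_{2\sigma}}{2\alpha_i}\mathsf T(\alpha),\qquad\mathsf T(\alpha)=\frac{\alpha_1!\,\alpha_2!\,\alpha_3!\,\sigma!}{(\alpha_1+\alpha_2)!\,(\alpha_2+\alpha_3)!\,(\alpha_3+\alpha_1)!}.$$

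When $\sigma=0$, the identity $x_1x_2+x_2x_3+x_3x_1=1$ implies

$$2\alpha_3m=\partial_{\theta_3}(x_1m)\big|_{\theta_1}+\partial_{\theta_3}(x_2m)\big|_{\theta_2}.$$

This is a form of the triangle rule [17]. One integration by parts gives

$$\int m\,\Phi_\mu\,d\theta_1d\theta_2=-\frac{n_d}{4\alpha_1\alpha_2\alpha_3}\sum_i\alpha_i\,\mathsf T(\alpha)\big|_{\alpha_i\to\alpha_i+\mu}\qquad(\sigma=0).\tag{B.7}$$

The limit $\alpha_i\to0$ of (B.7) is $\frac34n_d[\psi'(1)-\psi'(\mu+1)]$. This supplies the integral needed in appendix A. Parseval's theorem pairs $r^{-d}\varphi$ with $r^{-2}\varphi$, whose transform is the vertex at $\nu=-\mu$. Therefore $Z_2(2)=\mu[\![\Phi_\mu]\!]=\xi$.

Integrating by parts in $\theta_3$ gives $P_\mu=[\![f(s_3^d-s_2^d)\Phi_\mu]\!]/(j-1)$. This and $M_{\pm\mu}$ are all cases of (B.7). Their sum is

$$\rho_\mu(j)=\frac{\mu^2}{(d+1)g(j-1)}\Big\{\frac{\beta_\mu}{j-1}+\frac{\mu+1}2\Big[\frac\mu{g(j-1)}-\Xi\Big]\Big\},\tag{B.8}$$

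$$\Xi=\psi(1-g)+\psi(1+\mu+g)+\psi(\mu+2-j)+\psi(j)-2\psi(2-j)-2\psi(1+g).$$

As $j\to1$, equations (B.8) and (B.6) become

$$\rho_\mu(1)=\frac{d(d+2)}{16(d+1)}\Big[\psi'(1-\mu)-\psi'(d)-\Psi^2-\frac{2\Psi}d-7\Theta-\frac{24}{d^2}\Big],$$

$$\rho_\nu(1)-\rho_{\nu+1}(1)=\frac{\mu(\mu+1)\,[\psi(\mu+\nu+1)+\psi(-\nu)-\psi(\mu-\nu)-\psi(1+\nu)]}{2(\mu-\nu)(\mu+\nu+1)}.$$

Two steps give $\rho_{\mu-1}(1)=\rho_{\rm GNY}$ and $\rho_{\mu-2}(1)=\rho_{O(N)}$, as defined in (1.1).

### B.4 The two moments

For $\nu=\mu-1$ and $\nu=\mu-2$ we have

$$\rho_\nu(j)=\frac{(\mu+j)[(\mu+j)^2-\nu^2]}{(j-1)\,g\,(d+j)}\rho_\nu(j+1)+\frac{\mu^2(\mu+2j-1)(\beta_\nu+\beta_{-\nu})}{(j-1)^2(\mu+j)\,g\,(d+j)}.\tag{B.9}$$

To prove this, use

$$\frac{\beta_{\nu+1}}{\beta_\nu}=\frac{(\nu+1)(\mu+\nu+1)}{(\nu+j)(\mu+\nu+j)},\qquad\frac{\beta_\nu(j)}{\beta_\nu(j+1)}=-\frac{(\nu+j)(\mu+\nu+j)}{j(\mu+1-j)}.$$

These ratios show that the right side of (B.9) also satisfies (B.6). By (B.8), the two sides agree at $\nu=\mu$. They therefore agree at $\nu=\mu-1$ and $\nu=\mu-2$.

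Setting $j=\delta$ in (B.9) gives the $n=2$ moment of $\mathcal R$:

$$\rho_\nu(\delta)=\nu^2\big[L-\tfrac12(\ell_\nu+\ell_{-\nu})\big]+R_2 ,$$

with $R_2$ as in (4.2).

The $n=3$ moment is $\frac{d+4}{d+3}\mu^2[\![(x_1+x_3)fs_2^2\Phi_\nu^2]\!]$. Direct differentiation verifies the identity

$$(x_1+x_3)fs_2^2=(x_1+x_3)f\Big[\frac{2g-1}{2(g-1)}-\frac{(2g+1)(g+1)}{2g(g-1)k_1^2}\Big]-\frac1{4(g-1)}\partial_1\Big\{ft^2\Big[k_1^2-k_2^2+\frac{3g+1}g\Big]\Big\}.$$

The first bracket produces $\rho_\nu(j)$ and $\rho_\nu(j+1)$. After integration by parts, the last term involves (B.3) and one further integral, each at $\pm\nu$. Integrating $\partial_1(fu_{\nu+2}\Phi_\nu s_1s_2/s_3)$ evaluates it:

$$[\![f(k_2^2-k_1^2)u_{\nu+2}\Phi_\nu]\!]=\frac{2(\mu+\nu+1)(1-j)+j(\mu+2-j)}{(2-j)(\mu+2-j)}\,[\![fu_{\nu+2}\Phi_\nu]\!].$$

At $j=\delta$, the $n=3$ moment becomes $\nu^2[L-\frac12(\ell_\nu+\ell_{-\nu})]+R_3$, where

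$$\begin{aligned}
(d-4)(d+3)R_3={}&(d-3)(d+4)R_2+\nu^2\Big[1+\frac d2-\frac{2d}{d+2}-\frac{2d}{d+4}\Big]\\
&-\frac{d(d-1)(d+4)}{d-2}\rho-\frac{d(d^2+4d-6)}{2(d-2)}\nu\Lambda .
\end{aligned}$$

Inserting $R_2$ gives the second line of (4.2).
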